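\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,times}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{re}{Remark}[section]

\DeclareMathOperator{\Ret}{Re}
\DeclareMathOperator{\Imt}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rank}{Rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}

\title{Kirchhoff's Rule for Quantum Wires from a Single Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kostrykin and Schrader on scattering by
a finite graph with open ends and arbitrary self-adjoint boundary conditions.
The S-matrix exists, is unique and is unitary at every positive energy,
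embedded eigenvalues included, and it is real analytic on the whole positive
half-line. All of this is read off from the balance of probability current at
complex wave number. Beyond this identity the proof uses only Cramer's rule and
the fact that a pole of a meromorphic function has finite order.
\end{abstract}

\section{Introduction}

A network of thin conductors is commonly modelled by a graph. A particle moves
freely along the lines and is subject to boundary conditions at the vertices
(see e.g.\ \cite{BK,BG}). If $n$ of the lines are infinite, the scattering of a
wave of energy $E>0$ is described by an $n\times n$ matrix $S(E)$. Kostrykin and
Schrader \cite{KS} proved that for all self-adjoint boundary conditions this
matrix is well defined and unitary at every $E>0$. They called this the quantum
version of Kirchhoff's rule. Their main result also asserts that $S(E)$ is
continuous, and real analytic away from a discrete set, namely the set of
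positive eigenvalues.

Once the scattering solutions are known to exist, unitarity is just conservation
of current. The difficulty lies at the eigenvalues, where the linear system for
the amplitudes is singular. One has to show that the system can still be solved,
and that the resulting matrix is the limit of the S-matrices at nearby energies.

In \cite[Theorem 3.2]{KS} solvability is obtained from the Fredholm alternative.
Three cases are distinguished, and the last one involves the Moore--Penrose
inverse. Harmer \cite{Harmer} used Lagrangian planes instead, as Novikov
\cite{Novikov} had done for discrete operators. The shortest treatment we know
is that of Band, Berkolaiko and Smilansky \cite[Section 2]{BBS}. It is written
for $\delta$-type vertices, but its linear algebra is general (see also
\cite{KS2}). One first shows that the vertex S-matrices exist and are unitary,
and assembles them into a unitary block matrix. A kernel lemma, applied to this
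matrix and to its adjoint, then feeds the Fredholm alternative. Finally, spectral
theory shows that the exceptional set is discrete, and boundedness shows that
the singularities are removable. It still remains to identify the limit at an
eigenvalue with the matrix constructed there. This does not follow from
unitarity alone (Example \ref{ex:jump} below). The behaviour near such energies
is analysed in \cite{LGT}, and the holomorphic extension of the scattering
solutions to the real axis is used in \cite{LZ} for standard vertex conditions.

In this article we avoid solving the singular system. We write the current
balance for a complex wave number $k$. It shows that the system is regular when
$\Ret k>0$ and $\Imt k>0$. It also shows that near the positive axis the solution
grows at most like $(\Imt k)^{-1/2}$, which is too slow for a pole. So the
solution is holomorphic there, and solvability, continuity and analyticity are
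obtained together.

The ingredients are classical. The current balance at real $k$ gives the proof
of unitarity in \cite[Appendix B]{KS}. Locating the zeros of the determinant by
self-adjointness or by partial integration is standard \cite{KS,AAN}. The
exclusion of poles is modelled on the use of the Maass--Selberg relations to show
that Eisenstein series are regular on the critical line
\cite[Chapter 6]{Iwaniec}. Our contribution is the observation that this device,
applied to the plane wave amplitudes, replaces all the steps listed above. No
result from the works cited is used in the proof.

The plan is as follows. Section 2 contains the local Kirchhoff rule and
illustrates it for a single vertex. In Section 3 we add internal lines, prove the
theorem and give two examples. Section 4 is a short summary.

\section{The Current at a Single Vertex}

Scalar products are antilinear in the first argument, and $\dagger$ denotes the
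adjoint. A boundary condition is a pair of complex $N\times N$ matrices $A$ and
$B$ with
\begin{equation}\label{AB}
\Rank\,(A,B)=N,\qquad AB^{\dagger}=BA^{\dagger}.
\end{equation}
These are the conditions by which \cite{KS} describes the self-adjoint Laplace
operators on a graph, and we assume them throughout. They enter only through the
following well known fact, the local Kirchhoff rule.

\begin{lem}\label{local}
If $f,g\in\C^N$ satisfy $Af+Bg=0$, then $\Imt\langle f,g\rangle=0$.
\end{lem}

\begin{proof}
By \eqref{AB} the map $v\mapsto(B^{\dagger}v,-A^{\dagger}v)$ has rank $N$ and
takes values in $\Ker(A,B)$, which has dimension $N$. Hence $f=B^{\dagger}v$ and
$g=-A^{\dagger}v$ for some $v$, and
$\langle f,g\rangle=-\langle v,BA^{\dagger}v\rangle$ is real.
\end{proof}

Consider $n$ half-lines carrying the wave $ue^{-ikx}+se^{ikx}$, with incoming
and outgoing amplitudes $u,s\in\C^n$. We always write $k=p+iq$ with $p,q\in\R$.
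At $x=0$ the wave has value $u+s$ and derivative $ik(s-u)$. Since
$\langle u+s,s-u\rangle=|s|^2-|u|^2+2i\Imt\langle u,s\rangle$, the current
flowing into the half-lines is
\begin{equation}\label{ext}
\Imt\langle u+s,\,ik(s-u)\rangle
 =p\,(|s|^2-|u|^2)-2q\Imt\langle u,s\rangle .
\end{equation}

\begin{re}
This already settles the case of one vertex without internal lines, where $N=n$
and the boundary condition reads $(A+ikB)s=-(A-ikB)u$. For $k>0$, Lemma
\ref{local} and \eqref{ext} give $|s|=|u|$. Thus $A+ikB$ is injective and the map
$u\mapsto s$ is unitary. We will not need this remark below.
\end{re}

\section{Quantum Wires with Internal Lines}

Now take $n\geq1$ external lines $[0,\infty)$, labelled by $e\in\cE$, and
$m\geq0$ internal lines $[0,a_j]$ with $a_j>0$, labelled by $j\in\cI$. Put
$N=n+2m$. A function $\psi$ on these lines has the boundary values
\begin{equation*}
\underline{\psi}=\begin{pmatrix}
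 \{\psi_e(0)\}\\ \{\psi_j(0)\}\\ \{\psi_j(a_j)\}\end{pmatrix}\in\C^N,\qquad
\underline{\psi}'=\begin{pmatrix}
 \{\psi'_e(0)\}\\ \{\psi'_j(0)\}\\ \{-\psi'_j(a_j)\}\end{pmatrix}\in\C^N .
\end{equation*}
The Hamiltonian $-\Delta(A,B)$ acts as $-d^2/dx^2$ on the functions which are of
class $W^{2,2}$ on each line and satisfy
$A\underline{\psi}+B\underline{\psi}'=0$. The way the lines are joined is encoded
in $A$ and $B$, which need not be local.

For $k\neq0$ every solution of $-\psi''=k^2\psi$ has the form
\begin{equation}\label{ansatz}
\psi_e(x)=u_ee^{-ikx}+s_ee^{ikx},\qquad
\psi_j(x)=\alpha_je^{ikx}+\beta_je^{-ikx},
\end{equation}
with uniquely determined coefficients. We collect the unknown amplitudes in the
column vector $c=(s,\alpha,\beta)\in\C^N$. The boundary condition then becomes
the square system
\begin{equation}\label{system}
Z(k)\,c=R(k)\,u .
\end{equation}
Here, with $D=\mathrm{diag}(e^{ika_j})$,
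\begin{equation*}
Z(k)=A\begin{pmatrix}\1&0&0\\0&\1&\1\\0&D&D^{-1}\end{pmatrix}
 +ikB\begin{pmatrix}\1&0&0\\0&\1&-\1\\0&-D&D^{-1}\end{pmatrix},\qquad
R(k)=-(A-ikB)\begin{pmatrix}\1\\0\\0\end{pmatrix}.
\end{equation*}
This is the system by which the S-matrix at energy $E=k^2$ is defined in
\cite{KS}: $S(E)$ is to be the map $u\mapsto s$. Of the explicit formulas we only
need that $Z$ and $R$ are entire functions of $k$. We write
$\|\psi\|_{\cI}^2=\sum_{j\in\cI}\int_0^{a_j}|\psi_j|^2dx$.

\begin{lem}\label{balance}
Every solution of \eqref{system} with $k=p+iq$ satisfies
\begin{equation}\label{id}
p\,|s|^2+2pq\,\|\psi\|_{\cI}^2=p\,|u|^2+2q\Imt\langle u,s\rangle .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{local}, $\Imt\langle\underline{\psi},\underline{\psi}'\rangle=0$.
The external lines contribute \eqref{ext} to this quantity. The internal line $j$
contributes
\begin{equation*}
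-\Imt\Big[\overline{\psi_j}\,\psi_j'\Big]_0^{a_j}
=-\Imt\int_0^{a_j}\big(|\psi_j'|^2-k^2|\psi_j|^2\big)\,dx
=2pq\int_0^{a_j}|\psi_j|^2\,dx .\qedhere
\end{equation*}
\end{proof}

The following theorem contains Theorems 3.1--3.3 of \cite{KS}, together with the
continuity and analyticity stated there after Theorem 3.3.

\begin{theo}\label{main}
Let $(A,B)$ satisfy \eqref{AB}, and let $E=k^2$ with $k>0$.
\begin{itemize}
\item[(i)] For every $E>0$ and every $u\in\C^n$ the system \eqref{system} is
solvable. All its solutions have the same outgoing amplitude $s=S(E)u$, and the
matrix $S(E)$ is unitary.
\item[(ii)] $S(E)$ is real analytic for all $E>0$. For each $u$ the interior
amplitudes $\alpha$ and $\beta$ can be chosen real analytic for all $E>0$ as well.
\item[(iii)] The set $\Sigma=\{E>0\mid\det Z(\sqrt{E})=0\}$ has no finite
accumulation point and equals the set of positive eigenvalues of $-\Delta(A,B)$.
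The corresponding eigenfunctions vanish on the external lines.
\end{itemize}
\end{theo}

\begin{proof}
We use \eqref{id} above the positive axis, near it, and on it.

\medskip\noindent
\emph{Step 1.} Let $p,q>0$ and $Z(k)c=0$. Then \eqref{id} with $u=0$ gives $s=0$
and $\|\psi\|_{\cI}=0$, so $c=0$. Hence the entire function $\det Z$ is not
identically zero, and its zeros have no finite accumulation point. By Cramer's
rule, for fixed $u$ the vector $c(k)=Z(k)^{-1}R(k)u$ is meromorphic in $\C$.

\medskip\noindent
\emph{Step 2.} Suppose that $c(k)$ has a pole of order $r\geq1$ at a point $p>0$.
Then $\hat c(k)=(k-p)^rc(k)$ is holomorphic near $p$, and $\hat c(p)\neq0$. It
solves \eqref{system} with incoming amplitude $\hat u(k)=(k-p)^ru$. Let $\hat s$
and $\hat\psi$ be its outgoing amplitude and its wave function. Put $k=p+iq$ and
let $q\downarrow0$. Since $\hat u=O(q)$ and $\hat s=O(1)$, relation \eqref{id}
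gives
\begin{equation*}
p\,|\hat s|^2+2pq\,\|\hat\psi\|_{\cI}^2=O(q^2).
\end{equation*}
So $\hat s\to0$ and $\|\hat\psi\|_{\cI}\to0$. By continuity both vanish at $k=p$.
As $e^{ipx}$ and $e^{-ipx}$ are linearly independent on each line, this means
$\hat c(p)=0$, a contradiction. Thus $c(k)$ extends holomorphically to every point
$k>0$, and by continuity it solves \eqref{system} there.

\medskip\noindent
\emph{Step 3.} For $k>0$ relation \eqref{id} reads $|s|=|u|$. Applied to the
difference of two solutions, this shows that $u$ determines $s$. The linear map
$S(E):u\mapsto s$ is defined on all of $\C^n$ by Step 2. It preserves the norm,
so it is unitary. By uniqueness, $S(E)u$ consists of the first $n$ components of
the holomorphic vector $c(\sqrt{E})$. This proves (i) and (ii).

Finally, for $k>0$ the function \eqref{ansatz} is square integrable iff $u=s=0$,
and for solutions of \eqref{system} we have just seen that $u=0$ forces $s=0$.
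So the eigenfunctions of energy $k^2$ vanish on the external lines and correspond
exactly to the nonzero vectors in $\Ker Z(k)$. With Step 1 this proves (iii).
\end{proof}

The first of our examples shows the regularity of the amplitudes at an eigenvalue.

\begin{ex} $(n=m=1)$
Take the loop of length $a$ with one external line from \cite[Example 4.3]{KS}.
The boundary conditions are
\begin{equation*}
\psi_e(0)=\psi_j(0)=\psi_j(a),\qquad \psi_e'(0)+\psi_j'(0)-\psi_j'(a)=0 .
\end{equation*}
With $z=e^{ika}$ the solution $c(k)$ is given by
\begin{equation*}
s=\frac{3z-1}{3-z}\,u,\qquad \alpha=\frac{2}{3-z}\,u,\qquad
\beta=\frac{2z}{3-z}\,u .
\end{equation*}
If $k>0$ and $z=1$, then $\sin kx$ on the loop is an eigenfunction and $Z(k)$ is
singular. The three amplitudes are nevertheless regular there. They give $s=u$
and the wave $2u\cos kx$ on the loop.
\end{ex}

The second example is not a quantum wire. It shows that continuity cannot be
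deduced from the unitary block structure used in the fixed energy proofs.

\begin{ex}\label{ex:jump}
Couple one external and one internal channel by a unitary matrix which depends
analytically on a real parameter $t$,
\begin{equation*}
\begin{pmatrix}s\\ w\end{pmatrix}
=\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}
\begin{pmatrix}u\\ w\end{pmatrix}.
\end{equation*}
For each $t$ this system is solvable and defines a unitary map $u\mapsto s$. But
$s=u$ at $t=0$, whereas $s=-u$ for $0<|t|<2\pi$. The jump is caused by the pole of
the interior amplitude $w=u\cot(t/2)$. Step 2 shows that no such pole occurs for
a quantum wire.
\end{ex}

\section{Conclusions and Outlook}

The existence, uniqueness, unitarity and regularity of the S-matrix, and the
description of the exceptional energies, all follow from the identity \eqref{id}.
We did not need the vertex S-matrices, the adjoint system, the Fredholm
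alternative or any spectral theory. Nor was a separate argument required for
continuity, because the solution at an eigenvalue is constructed as the limit of
its neighbours.

The proof also covers real integrable potentials $V_j$ on the internal lines, an
extension of the kind proposed in \cite[Section 5]{KS}. On the line $j$ one
replaces $e^{\pm ikx}$ by the two solutions of $-\psi''+V_j\psi=k^2\psi$ with
Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. They are linearly independent and
entire in $k$. The potential adds only a real term to the integral in the proof of
Lemma \ref{balance}. Hence \eqref{id} is unchanged, and so is the proof of Theorem
\ref{main}. Potentials with unbounded support on the external lines are not
covered, since the solutions there need not be holomorphic across the positive
axis.

\end{document}
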